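# The KPZ relation beyond exponents: quantum Minkowski content and an exact almost sure formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duplantier and Sheffield proved that the expected Liouville area of the quantum $\delta$-neighbourhood of an independent fractal is $\delta^{\Delta+o(1)}$, with $\Delta$ given by the KPZ formula. We strengthen this in three ways, for all $\gamma\in(0,2]$. First, we find the exact asymptotics of the expectation, including the constant. Second, under an energy condition with a sharp threshold, the area divided by $\delta^\Delta$ converges in $L^1$ to a multiple of a Gaussian multiplicative chaos on the Euclidean Minkowski content. This answers the Minkowski case of a question in their paper. Third, we compute the almost sure exponent for arbitrary compact sets, and characterise the sets for which their theorem holds without expectations.

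## 1. Introduction

### 1.1 Setting and previous results

Let $D$ be a bounded simply connected planar domain, with conformal radius $\mathrm{cr}(z)$ at $z$. Let $h$ be the zero-boundary Gaussian free field (GFF) on $D$, with circle averages $h_\varepsilon$. Fix $\gamma\in(0,2]$ and put $Q=2/\gamma+\gamma/2$. The Liouville measure is
$$\mu=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon(z)}dz,$$
with an extra factor $\sqrt{\log(1/\varepsilon)}$ if $\gamma=2$. We write $B(z,r)$ for the closed disc and $|\cdot|$ for area.

Let $X\subset D$ be a random relatively closed set independent of $h$, and let $\rho(z)=\operatorname{dist}(z,X)$. Put
$$X_r=\{z\in D:\rho(z)<r\},\qquad X^\delta=\{z\in D:\mu(B(z,\rho(z)))<\delta\}.$$
So $z\in X^\delta$ exactly when the open disc about $z$ of radius $R_\delta(z)=\sup\{r:\mu(B(z,r))\le\delta\}$ meets $X$. This is the quantum neighbourhood of [DS]. Call $X$ *confined* if it lies in a deterministic compact subset of $D$.

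The main theorem of [DS] says that, for $\gamma<2$ and confined $X$,
$$\mathbb E|X_r|=r^{2x+o(1)}\ \Longrightarrow\ \mathbb E\mu(X^\delta)=\delta^{\Delta+o(1)},\qquad x=\tfrac{\gamma^2}4\Delta^2+\big(1-\tfrac{\gamma^2}4\big)\Delta,\quad\Delta\ge0.\tag{1.1}$$

The best later results that I know of are the following.

* **Hausdorff dimension.** Almost sure KPZ formulas hold for cascades [BS], for the Liouville measure [RV], at $\gamma=2$ [DRSV2], and for the Liouville metric [GP]. Aru [Aru] proved another version for expected Minkowski dimension. All of these concern exponents only.
* **Almost sure box counting.** Gwynne, Holden, Pfeffer and Remy [GHPR] bound a quantum box count above using the Minkowski dimension of $X$, and below using its Hausdorff dimension. This settles the case where the two agree. For one-dimensional cascades, Falconer and Troscheit [FT] gave general bounds and an exact formula for a family of convergent sequences. Their formula shows that KPZ can fail. They do not obtain a formula for general sets.
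* **Contents.** Duplantier and Sheffield [DS, §1.3] suggested relating "the actual" Euclidean Minkowski or Hausdorff measure of a set to a quantum counterpart. Chaos measures on SLE were proposed as quantum fractal measures in [DS2]. For $\mathrm{SLE}_{\gamma^2}$ they were identified with the quantum boundary length in [Ben, PS]. Gwynne and Sung [GS] recovered $\mu$ itself as a Minkowski content for the Liouville metric. I know of no result giving the asymptotics of $\mu(X^\delta)$ for a fractal $X$ beyond its exponent.

### 1.2 KPZ for Minkowski content

Fix $x>0$, let $\Delta>0$ be as in (1.1), and write
$$s=2x,\qquad d=2-s,\qquad \alpha=\gamma(1-\Delta),\qquad b=Q-\alpha>0,\qquad \delta=e^{-\gamma A}.$$
The KPZ formula is equivalent to each of
$$d=\alpha Q-\alpha^2/2,\qquad s=\gamma\Delta\,(b-\gamma\Delta/2).\tag{1.2}$$
The approximate Euclidean and quantum Minkowski contents are the measures
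$$\nu_t(dz)=e^{st}\mathbf 1\{\rho(z)<e^{-t}\}\,dz\quad(t\ge0),\qquad M_\delta(dz)=\delta^{-\Delta}\mathbf 1_{X^\delta}(z)\,\mu(dz).$$

We say that a bounded function $u(t)$, with values in $\mathbb R$ or in $L^1(\mathbb P)$, *converges on average* to $u_\infty$ if
$$\lim_{T\to\infty}\limsup_{t\to\infty}\Big\|\frac1T\int_t^{t+T}u-u_\infty\Big\|=0.$$
Convergent functions and asymptotically periodic functions have this property. Let $q_A$ be the normal density with mean $A/b$ and variance $A/b^3$.

**Theorem 1 (exact asymptotics).** Let $\gamma\in(0,2]$ and $x>0$. There is a constant $\mathfrak c=\mathfrak c(\gamma,x)\in(0,\infty)$ with the following property. If $\sup_t\mathbb E\nu_t(K)<\infty$ for every compact $K\subset D$, then for $f\in C_c(D)$, as $\delta\to0$,
$$\mathbb EM_\delta(f)=\mathfrak c\int_0^\infty q_A(t)\,\mathbb E\nu_t\big(f\,\mathrm{cr}^{\alpha^2/2}\big)\,dt+o(1).$$
In particular, if $\mathbb E\nu_t(f)$ converges on average to $\bar\nu(f)$ for every $f\in C_c(D)$, then $\mathbb EM_\delta(f)\to\mathfrak c\,\bar\nu(f\,\mathrm{cr}^{\alpha^2/2})$. For $\gamma<2$,
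$$\mathfrak c=\Big(1-\frac{\gamma\Delta}{2b}\Big)\,\mathbb E\Big[\Big(\int_{|y|\le1}|y|^{-\gamma^2}\mu_{h^\circ}(dy)\Big)^{-\Delta}\Big],\tag{1.3}$$
where $h^\circ$ is the whole-plane GFF with mean zero on the unit circle.

**Theorem 2 (the quantum Minkowski content exists).** Let $\gamma\in(0,2]$ and $0<x<1$. Assume:

* **(M)** There is a random Radon measure $\nu$ such that $\nu_t(f)$ converges on average in $L^1$ to $\nu(f)$, for every $f\in C_c(D)$.
* **(E)** For some $\theta>\alpha^2/2$ and every compact $K\subset D$,
$$\sup_t\ \mathbb E\iint_{K^2}|z-w|^{-\theta}\nu_t(dz)\nu_t(dw)<\infty.$$

Then the chaos $\nu^\alpha=\lim_{\varepsilon\to0}\varepsilon^{\alpha^2/2}e^{\alpha h_\varepsilon}\nu$ exists, and for every $f\in C_c(D)$,
$$\delta^{-\Delta}\int_{X^\delta}f\,d\mu\ \longrightarrow\ \mathfrak c\int f\,d\nu^\alpha\qquad\text{in }L^1.$$

For confined $X$ one may take $f\equiv1$ in both theorems. For example, $\mathbb E|X_r|\asymp r^{2x}$ implies $\mathbb E\mu(X^\delta)\asymp\delta^\Delta$. The proofs for $f\in C_c(D)$ use only that $\rho:D\to[0,\infty]$ is jointly measurable and independent of $h$. So Theorem 1 also covers increasing families of balls, such as arm events with $x>1$.

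Since $d-\alpha^2/2=\alpha b>0$, condition (E) holds whenever the energies of all orders below $d$ are bounded. Here are two examples.

* **Chordal $\mathrm{SLE}_\kappa$** in $D$, for any $\kappa\in(0,8)$ and any $\gamma$, with $d=1+\kappa/8$. The locally uniform estimate $\mathbb P(\rho(z)<r,\rho(w)<r)\le Cr^{2s}|z-w|^{-s}$ of [LW] gives (E) and $L^2$ bounds. The almost sure existence of the Minkowski content measure ([LR, Theorem 3.1], [Zh, §2.3]) then gives (M). For $\kappa=\gamma^2$ we get $\alpha=\gamma/2$, the chaos studied in [Ben, PS].
* **Self-similar sets** with the open set condition and $0<d<2$. Ahlfors regularity gives (E). The total mass of $\nu_t$ is asymptotically constant or periodic [Ga], and the normalised measures converge weakly [Wi]. This gives (M). So the quantum content exists even when the Euclidean content oscillates.

### 1.3 The almost sure exponent of an arbitrary set

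Now let $X\subset D$ be a nonempty deterministic compact set. Independent random sets are covered by conditioning. For a probability measure $\sigma$ on $X$ and an absolutely continuous function $\psi$ with $\psi(0)=0$, put
$$F_\sigma(u)=-\log\sup_z\sigma(B(z,e^{-u})),\qquad I_\psi(u)=\tfrac12\int_0^u\psi'(v)^2dv.$$
For $A\ge0$ define the deterministic quantity
$$\Lambda_X(A)=\sup_{\sigma,\ \psi,\ t\ge0}\Big\{F_\sigma(t)-I_\psi(t)\ :\ I_\psi\le F_\sigma\text{ on }[0,t],\ \ Qt-\psi(t)\le A\Big\}.$$

We consider three ways of counting.

* $N_1=\delta^{-1}\mu(X^\delta)$.
* $N_2$ is the number of $(\mu,\delta)$ boxes of [DS] that meet $X$. These are the closed dyadic squares of mass $<\delta$ whose parent has mass $\ge\delta$.
* For $\gamma<2$, $N_3$ is the number of balls of radius $\delta^{1/d_\gamma}$ in the Liouville metric $D_h$ needed to cover $X$. Here $d_\gamma$ is the dimension of that metric.

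**Theorem 3.** If $\gamma=2$, assume that $X$ has upper box dimension less than $2$. If $\gamma<2$, assume nothing. Almost surely, for each $i$,
$$\log N_i=\Lambda_X(A)+o(A)\qquad(A\to\infty).$$

In particular, the upper and lower Minkowski dimensions of $(X,D_h)$ are $d_\gamma/\gamma$ times the limsup and liminf of $\Lambda_X(A)/A$.

**Corollary 4.** Suppose $|X_r|=r^{2x+o(1)}$ with $0<x<1$. Then $\mu(X^\delta)=\delta^{\Delta+o(1)}$ almost surely if and only if, for every $\eta>0$ and all small $r$, there is a probability measure $\sigma$ on $X$ with
$$\sigma(B(z,r))\le r^{d-\eta},\qquad\sigma(B(z,\varepsilon))\le r^{-\eta}\varepsilon^{\alpha^2/2}\qquad(z\in\mathbb C,\ r\le\varepsilon\le1).\tag{$*$}$$
If for some $\eta>0$ there is no such $\sigma$ at any small $r$, then $\mu(X^\delta)=O(\delta^{\Delta'})$ almost surely for some $\Delta'>\Delta$.

When the Hausdorff dimension of $X$ equals $d$, Frostman's lemma gives $(*)$. This recovers the known case.

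**Proposition 5 (the threshold $\alpha^2/2$ is sharp).** Let $0<x<1$ and $0<\theta<\alpha^2/2$. There is a compact set $X$ that satisfies (M) and the bound in (E) with this $\theta$, for which $\mathbb EM_\delta(1)$ has a positive limit but $M_\delta(1)\to0$ almost surely.

**Sources of the methods.** Rooting the measure at a typical point follows [DS]. Lemma 2.1 is in the spirit of [JSW]. The $L^p$ estimate in Section 5 adapts a standard method for branching random walk martingales. The constraint $I_\psi\le F_\sigma$ is the one familiar from Derrida's generalised random energy model. Section 6 also uses Bourgain's decomposition into uniform subsets (see [KS]) and the standard device of boosting a second moment bound by concentration.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line. We write $nS$ for the concentric $n$-fold dilate of a square $S$.

### 2.1 A finite-range decomposition

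Let $k$ be a smooth, radial, positive definite function supported in $B(0,L)$, with $k(0)=1$. Put
$$\mathcal K(y)=\int_0^\infty k(e^uy)\,du,\qquad m_t(y)=\int_0^t\big(k(e^{-u}y)-1\big)du,\qquad m=m_\infty.$$
The function $m$ is smooth, and $m_t\to m$ locally uniformly. Differentiating in $\log|y|$ shows that $\mathcal K(y)+m(y)+\log|y|$ is constant. We dilate $k$ so that
$$\mathcal K(y)+m(y)=-\log|y|.\tag{2.1}$$

Let $g_t(z)$ be the centred Gaussian field with
$$\mathbb E\,g_t(z)g_{t'}(w)=\int_0^{t\wedge t'}k(e^u(z-w))\,du,$$
and let $g=g_\infty$. The field $g-g_t$ is independent of $(g_u)_{u\le t}$ and has the law of $g(e^t\,\cdot)$. The process $(g_u-g_t)_{u\ge t}$ has spatial range of dependence $Le^{-t}$.

The field $U_t(y)=g_t(e^{-t}y)-g_t(0)$ has covariance $m_t(y-y')-m_t(y)-m_t(y')$. Hence $\mathbb E(U_t(y)-U_t(y'))^2\le C|y-y'|^2$. By the Dudley and Borell–TIS inequalities,
$$\sup\nolimits_{B(0,R)}|U_t|\ \text{ has Gaussian tails, uniformly in }t,\text{ for each fixed }R.\tag{2.2}$$
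Also $U_t$ converges in law, locally uniformly, to a continuous field $U_\infty$.

Fix a compact set $K\subset D$. Choose an integer $t_0\ge1$ with $(L+20)e^{-t_0}<\operatorname{dist}(K,\partial D)$. Let $K'$ be the closed $20e^{-t_0}$-neighbourhood of $K$. For a continuous field, $\|\cdot\|$ denotes the supremum norm on $K'$.

**Lemma 2.1.** On a neighbourhood of $K'$ we can realise $h=\varphi+(g-g_{t_0})$, where $\varphi$ is a continuous centred Gaussian field independent of $g$, and $\operatorname{Var}\varphi(z)=t_0+\log\mathrm{cr}(z)$.

*Proof.* The covariance kernel of $g-g_{t_0}$ is $\mathcal K_0=\mathcal K(e^{t_0}\cdot)$. Since $\hat k\ge0$ and $k(0)=1$, its radial Fourier transform satisfies
$$\hat{\mathcal K}_0(\lambda)=\lambda^{-2}\int_0^{\lambda e^{-t_0}}v\,\hat k(v)\,dv\le2\pi\lambda^{-2}.$$
Let $e_j$ be orthonormal Dirichlet eigenfunctions of $D$, with eigenvalues $\lambda_j^2$. If $B(z,r)\subset D$, the mean of $e_j$ on $\partial B(z,r)$ is $e_j(z)$ times the Bessel function of order zero at $\lambda_jr$. Hence $\mathcal K_0*e_j=\hat{\mathcal K}_0(\lambda_j)e_j$ on $D'=\{z\in D:\operatorname{dist}(z,\partial D)>Le^{-t_0}\}$.

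Let $G_D$ be the covariance kernel of $h$. For $f\in C_c^\infty(D')$ we obtain
$$\langle f,\mathcal K_0*f\rangle=\sum_j\hat{\mathcal K}_0(\lambda_j)\langle f,e_j\rangle^2\le\sum_j2\pi\lambda_j^{-2}\langle f,e_j\rangle^2=\langle f,G_Df\rangle.$$
So $G_D(z,w)-\mathcal K_0(z-w)$ is positive semidefinite on $D'$. By (2.1) it is smooth, with diagonal $t_0+\log\mathrm{cr}(z)$. Take it as the covariance of $\varphi$. ∎

We take $(\varphi,g)$ independent of $\rho$. For $t\ge t_0$ put
$$H_t=\varphi+g_t-g_{t_0},\qquad\mathcal F_t=\sigma\big(\rho,\varphi,(g_u)_{u\le t}\big).$$
Then $h=H_t+(g-g_t)$ and $\operatorname{Var}H_t(z)=t+\log\mathrm{cr}(z)$.

### 2.2 Facts about chaos measures

We use the following standard facts. See [BP, Ber] for $\gamma<2$, and [DRSV1, DRSV2, JS, Po] for $\gamma=2$.

The limit $\mu^*=\lim_te^{\gamma g_t-\gamma^2t/2}dz$, with an extra factor $\sqrt t$ if $\gamma=2$, exists in probability. It is stationary, atomless and of full support. For every square $S$,
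$$\mathbb E\mu^*(S)^q<\infty\qquad\text{for all real }q<4/\gamma^2.\tag{2.3}$$
The chaos does not depend on the regularisation, and adding a continuous function $\chi$ to the field multiplies it by $e^{\gamma\chi}$. By (2.1), it follows that on $K'$, for $t\ge t_0$,
$$\mu(dz)=e^{\gamma H_t(z)-\gamma^2t/2}\mu^{(t)}(dz),\qquad\mu^{(t)}(E)=e^{-2t}\tilde\mu(e^tE).\tag{2.4}$$
Here $\tilde\mu$ is a copy of $\mu^*$ independent of $\mathcal F_t$, and $\mu^{(t)}$ is locally determined by $(g_u-g_t)_{u\ge t}$. The same formula holds for $\mu^*$ and all $t\ge0$, with $g_t$ in place of $H_t$.

The Palm measure of $\mu^*$ is defined by $\hat{\mathbb P}[F]=\mathbb E\int_{[0,1]^2}F(\mu^*(z+\cdot))\,\mu^*(dz)$. Stationarity gives Campbell's formula: for measurable $F\ge0$,
$$\mathbb E\int F\big(z,\mu^*(z+\cdot)\big)\mu^*(dz)=\int\hat{\mathbb P}[F(z,\cdot)]\,dz.\tag{2.5}$$
Write $\omega$ for the measure sampled from $\hat{\mathbb P}$, and $B=B(0,1)$. Cut $[0,1]^2$ into four squares $S$ of diameter less than $1$. Then (2.3) gives
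$$\hat{\mathbb P}\big[\omega(B)^{-q}\big]\le4\,\mathbb E\mu^*(S)^{1-q}<\infty\qquad(q>0).\tag{2.6}$$
For $\gamma=2$ the measure $\hat{\mathbb P}$ is infinite, but it is $\sigma$-finite by (2.6). For $\gamma<2$ it is the law of $e^{\gamma^2\mathcal K}\mu^*$, by Girsanov's theorem.

### 2.3 Large balls are negligible

If a square $S$ has diameter at most $r$, then
$$\mu\big(S\cap X^\delta\cap\{\rho\ge r\}\big)\le\delta\,\mathbf 1\{\mu(S)<\delta\}.\tag{2.7}$$
Indeed, if this set contains a point $z$, then $S\subset B(z,\rho(z))$. Using the negative moments in (2.3), we get, for fixed $r>0$ and every $q$,
$$\mathbb E\mu\big(K\cap X^\delta\cap\{\rho\ge r\}\big)=O(\delta^q).\tag{2.8}$$

Suppose $X$ lies in a fixed compact set $K_0$, and $K$ is the closed $r$-neighbourhood of $K_0$. Then (2.7) gives $\mu(X^\delta\setminus K)\le C\delta$. This mass vanishes unless some disc of radius $r/2$ in $K$ has mass less than $\delta$. That event has probability $O(\delta^q)$ for every $q$. This justifies taking $f\equiv1$ for confined sets.

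## 3. A local limit theorem

For $A\in\mathbb R$ and $t\ge0$ define
$$w(A,t)=e^{\gamma\Delta A-st}\ \hat{\mathbb P}\big(\omega(B(0,e^{-t}))<e^{-\gamma A}\big).$$
Under the product measure $\mathbb P\otimes\hat{\mathbb P}$, put
$$Y=\int_Be^{\gamma U_\infty+\gamma\alpha m}\,d\omega,\qquad c_0=\frac{(\mathbb P\otimes\hat{\mathbb P})[Y^{-\Delta}]}{\gamma\Delta},\qquad\mathfrak c=\frac{s\,c_0}{b}.$$
By (2.2) and (2.6), $0<c_0<\infty$.

**Lemma 3.1.**

(i) For all $A\in\mathbb R$ and $t\ge0$, $\ w(A,t)\le C(1+t)^{-1/2}\exp\big(-c|A-bt|/\sqrt{1+t}\big)$.

(ii) If $t\to\infty$ and $(A-bt)/\sqrt t\to y\in\mathbb R$, then $\sqrt{2\pi t}\,w(A,t)\to c_0e^{-y^2/2}$.

*Proof.* In the definition of $\hat{\mathbb P}$, decompose $\mu^*$ as in (2.4). Condition on $g_t$ and apply (2.5) to $\tilde\mu$. Since $g_t$ is stationary,
$$\hat{\mathbb P}\big(\omega(B(0,e^{-t}))<e^{-\gamma A}\big)=\mathbb E\Big[e^{\gamma g_t(0)-\gamma^2t/2}\ \hat{\mathbb P}\Big(e^{\gamma(g_t(0)-Qt+A)}\int_Be^{\gamma U_t}d\omega<1\Big)\Big].$$

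Let $t\ge1$. Since $\operatorname{Cov}(U_t(\cdot),g_t(0))=m_t$, the field $V_t=U_t-g_t(0)m_t/t$ is independent of $g_t(0)$. It also satisfies (2.2) and converges in law to $U_\infty$.

Integrate over the value of $g_t(0)$, written as $Qt-A+u=\alpha t+v$. Thus $v=u+bt-A$. By (1.2) the terms linear in $t$ cancel in the exponent, and we get
$$w(A,t)=\frac1{\sqrt{2\pi t}}\int_{\mathbb R}e^{\gamma\Delta u-v^2/(2t)}\,J_t(u,\alpha+v/t)\,du,\tag{3.1}$$
where
$$J_t(u,\beta)=(\mathbb P\otimes\hat{\mathbb P})\Big(e^{\gamma u}\int_Be^{\gamma V_t+\gamma\beta m_t}d\omega<1\Big).$$

Markov's inequality and (2.6) give $J_t(u,\beta)\le C_qe^{-q\gamma u+C_q|\beta|}$ for every $q>0$. Take $q=\Delta/2$ for $u<0$ and $q=3\Delta/2$ for $u\ge0$. The integrand in (3.1) is then at most
$$C\exp\Big(-\frac{\gamma\Delta|u|}2-\frac{v^2}{2t}+\frac{C|v|}t\Big)\le C\exp\Big(-\frac{\gamma\Delta|u|}2-\frac{|v|}{\sqrt t}\Big).$$
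Since $|A-bt|\le|u|+|v|$, this proves (i) for $t\ge1$. For $t\le1$, monotonicity in the radius gives $w(A,t)\le e^sw(A,1)$.

For (ii), fix $u$. Then $v/t\to0$ and $v^2/t\to y^2$. For all but countably many $u$, the set $\{e^{\gamma u}Y=1\}$ is null. For such $u$,
$$J_t(u,\alpha+v/t)\to(\mathbb P\otimes\hat{\mathbb P})(e^{\gamma u}Y<1).$$
This follows from convergence in law for each fixed $\omega$, and domination by $C_u\,\omega(B)^{-1}$. Finally $\int e^{\gamma\Delta u}(\mathbb P\otimes\hat{\mathbb P})(e^{\gamma u}Y<1)\,du=c_0$, so dominated convergence in (3.1) gives (ii). ∎

We record two consequences. Put $\hat w_i(A)=\sup_{t\in[i,i+1]}w(A,t)$. By (i),
$$\sup_{A\in\mathbb R}\ \sum_{i\ge0}\hat w_i(A)<\infty.\tag{3.2}$$
Also, for a fixed integer $\ell$ and fixed $a_0$, as $A\to\infty$,
$$\sum_{i\ge\ell}\ \sup_{t\in[i,i+1],\ |a|\le a_0}\Big|w(A+a,t-\ell)-\frac{c_0}b\,q_A(t)\Big|\longrightarrow0.\tag{3.3}$$
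To see (3.3), fix $R$. By (ii), the $O(R\sqrt A)$ terms with $|i-A/b|\le R\sqrt A$ are uniformly $o(A^{-1/2})$. By (i), the other terms sum to at most $Ce^{-cR}+o(1)$.

**Proof of (1.3).** By (1.2), $\mathfrak c=(1-\gamma\Delta/(2b))\,(\mathbb P\otimes\hat{\mathbb P})[Y^{-\Delta}]$. Let $\gamma<2$, take $U_\infty$ independent of $g$, and put $\Gamma=g+U_\infty$. By (2.1), $\Gamma$ has covariance $-\log|y-y'|-m(y)-m(y')$, and $Y$ has the law of
$$\int_B|y|^{-\gamma^2}e^{-\gamma^2\Delta m(y)}\mu_\Gamma(dy).$$

Let $\bar\Gamma$ and $\bar m$ be the means of $\Gamma$ and $m$ on the unit circle. Then $h^\circ=\Gamma-\bar\Gamma$ is the normalised whole-plane GFF. Moreover $\operatorname{Var}\bar\Gamma=-2\bar m$, and $\operatorname{Cov}(\bar\Gamma,h^\circ(y))=\bar m-m(y)$ on $B$.

Pull the factor $e^{-\gamma\Delta\bar\Gamma}$ out of $Y^{-\Delta}$ and apply Girsanov's theorem. This produces a factor $e^{-\gamma^2\Delta^2\bar m}$ and shifts $h^\circ$ by $-\gamma\Delta(\bar m-m)$. The shift cancels the weight $e^{-\gamma^2\Delta m}$ and produces a factor $e^{\gamma^2\Delta^2\bar m}$. The two factors cancel, leaving the expectation in (1.3). ∎

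## 4. Proof of Theorem 1

In Sections 4 and 5 we may assume that $f\ge0$ is supported in the interior of $K$. Put $\tau=-\log\rho$. The set $K\cap\{\rho=0\}$ has zero area, because $s>0$. By (2.4) and (2.5) it has zero $\mu$-mass, and we ignore it. We will often use
$$\int_{E\cap\{i<\tau\le i+1\}}e^{s\tau}dz\le e^s\nu_i(E).\tag{4.1}$$

**Lemma 4.1.** Let $t\ge t_0$. Let $F\ge0$ be an $\mathcal F_t$-measurable function vanishing outside $K\cap\{\tau>t\}$. Let $H^\pm(z)$ be $\mathcal F_t$-measurable, with $H^-(z)\le H_t\le H^+(z)$ on $B(z,\rho(z))$. Then
$$\mathbb E[M_\delta(F)\mid\mathcal F_t]\le\int F\,e^{\alpha H^--\alpha^2t/2+\gamma(H_t-H^-)}\,w(A-Qt+H^-,\tau-t)\,e^{s\tau}dz.$$
The reverse inequality holds with $H^+$ in place of $H^-$.

*Proof.* By (2.4), $\mu(B(z,\rho(z)))\ge e^{\gamma H^-(z)-\gamma Qt}\,\tilde\mu(B(e^tz,e^t\rho(z)))$. So by (2.5) the conditional expectation is at most
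$$e^{\gamma\Delta A}\int F\,e^{\gamma H_t-\gamma^2t/2}\ \hat{\mathbb P}\Big(\omega(B(0,e^{-(\tau-t)}))<e^{-\gamma(A-Qt+H^-)}\Big)dz.$$
Insert the definition of $w$ and use $\gamma\Delta Q-\gamma^2/2-s=-\alpha^2/2$. The lower bound is proved in the same way. ∎

**Lemma 4.2.** Assume $\sup_t\mathbb E\nu_t(K)<\infty$. Fix an integer $\ell\ge t_0$ and put $f_\ell=fe^{\alpha H_\ell-\alpha^2\ell/2}$. As $\delta\to0$,
$$\mathbb E[M_\delta(f)\mid\mathcal F_\ell]-\mathfrak c\int_0^\infty q_A(t)\,\nu_t(f_\ell)\,dt\longrightarrow0\quad\text{in }L^1.$$

*Proof.* By (2.8) we may replace $f$ by $f\mathbf 1_{\{\tau>\ell\}}$ in the first term. Apply Lemma 4.1 at time $\ell$, with $H^\pm(z)$ the maximum and minimum of $H_\ell$ on $B(z,\rho(z))$.

Condition on $H_\ell$, which is independent of $\rho$. By (3.2) and (4.1), both bounds have conditional expectation at most $Ce^{C\|H_\ell\|}$. The same is true of the second term in the lemma. By dominated convergence we may therefore treat $H_\ell$ as a fixed continuous function.

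By (3.3) and (4.1), replacing $w(\cdots)$ by $(c_0/b)q_A(\tau)$ in either bound costs $o(1)$ in $L^1$. Next, $H^\pm(z)-H_\ell(z)\to0$ uniformly as $\tau(z)\to\infty$. The sum $\sum_i\sup_{[i,i+1]}q_A$ is bounded, and each of its terms tends to $0$. So both bounds equal
$$\frac{c_0}b\int_{\{\tau>\ell\}}f_\ell\,q_A(\tau)e^{s\tau}dz$$
up to $o(1)$ in $L^1$. By Fubini's theorem the last integral is
$$q_A(\ell)\nu_\ell(f_\ell)+\int_\ell^\infty\big(sq_A(t)+q_A'(t)\big)\nu_t(f_\ell)\,dt.$$
Since $\sup q_A\to0$ and $\int|q_A'|\to0$, the lemma follows. ∎

Take expectations in Lemma 4.2 and use $\mathbb Ef_\ell=f\,\mathrm{cr}^{\alpha^2/2}$. This gives the first claim of Theorem 1. The second follows from the implication
$$u\to u_\infty\text{ on average}\quad\Longrightarrow\quad\int_0^\infty q_Au\to u_\infty.\tag{4.2}$$
To prove (4.2), replace $u(t)$ by its average over $[t,t+T]$. This changes the integral by $O(T\int|q_A'|)+o(1)$. Let $A\to\infty$ and then $T\to\infty$. ∎

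**Remark.** These estimates also give (1.1) for $x>0$, now including $\gamma=2$. The upper bound is Theorem 1 applied with any $x'<x$. For the lower bound, use Lemma 4.1 at time $t_0$ on the set $\{\tau>A/b\}$, with $H^+=\|\varphi\|$. Since $w(\cdot,t)e^{st}$ is nondecreasing in $t$, Lemma 3.1(ii) gives $\mathbb EM_\delta(K)\ge cA^{-1/2}\,\mathbb E\nu_{A/b}(K)$.

## 5. Proof of Theorem 2

Now $0<\Delta<1$. Fix $p\in(1,2]$ with $p\alpha^2/2<\theta$. Let $\mathcal S_j$ be the set of half-open squares of the grid $e^{-j}\mathbb Z^2$ that meet $K$. By (E), uniformly in $t$,
$$\mathbb E\nu_t(K)\le C,\qquad\sum_{S\in\mathcal S_j}\mathbb E\nu_t(S\cap K)^2\le Ce^{-\theta j}.\tag{5.1}$$
Hölder's inequality then gives
$$\sum_{S\in\mathcal S_j}\mathbb E\nu_t(S\cap K)^p\le Ce^{-\theta(p-1)j}.\tag{5.2}$$

For integers $j\ge t_0$, put $\bar M_j(S)=\mathbb E[M_\delta(f\mathbf 1_{S\cap\{\tau>j\}})\mid\mathcal F_j]$ and $\bar M_j=\bar M_j(K)$.

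**Lemma 5.1.** For $\ell\ge t_0$ and $A\ge1$,
$$\mathbb E\big|M_\delta(f\mathbf 1_{\{\tau>\ell\}})-\bar M_\ell\big|\le Ce^{-c\ell}+CA\delta^c.$$

*Proof.* For $S\in\mathcal S_{j+1}$ put
$$\zeta_S=M_\delta(f\mathbf 1_{S\cap\{j<\tau\le j+1\}})+\bar M_{j+1}(S).$$
Then $\mathbb E[\zeta_S\mid\mathcal F_j]=\bar M_j(S)$, and so
$$\Sigma_j:=\sum_{S\in\mathcal S_{j+1}}\big(\zeta_S-\mathbb E[\zeta_S\mid\mathcal F_j]\big)=M_\delta(f\mathbf 1_{\{j<\tau\le j+1\}})+\bar M_{j+1}-\bar M_j.$$
For fixed $\delta$, the variable $M_\delta(f)$ is integrable by Section 4, so $\mathbb E\bar M_j\to0$ as $j\to\infty$. Hence the difference to be estimated equals $\sum_{j\ge\ell}\Sigma_j$ in $L^1$.

Given $\mathcal F_j$, the variable $\zeta_S$ depends only on $(g_u-g_j)_{u\ge j}$ within distance $2e^{-j}$ of $S$. So $\mathcal S_{j+1}$ splits into a bounded number of classes, within each of which the $\zeta_S$ are conditionally independent. The von Bahr–Esseen inequality [vBE] states that $\mathbb E|\sum Z_i|^p\le2\sum\mathbb E|Z_i|^p$ for independent centred $Z_i$. It gives
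$$\mathbb E|\Sigma_j|^p\le C\sum_{S\in\mathcal S_{j+1}}\mathbb E\zeta_S^p.\tag{5.3}$$
We bound the two terms of $\zeta_S$ separately.

*First term.* Apply (2.7) to the four quarters of $S$. This shows that the first term is at most $C\delta^{1-\Delta}$. Its contribution to (5.3) is therefore at most $C\delta^{(1-\Delta)(p-1)}a_j$, where $a_j=\mathbb EM_\delta(f\mathbf 1_{\{j<\tau\le j+1\}})$.

Apply Lemma 4.1 at time $t_0$ with $H^-=-\|\varphi\|$. Together with Lemma 3.1(i) and (4.1), it gives
$$a_j\le C\exp\big(-c|A-bj|/\sqrt{1+j}\big).$$
Hence $\sum_ja_j^{1/p}\le CA$.

*Second term.* For $S\in\mathcal S_j$, apply Lemma 4.1 at time $j$ with
$$H^-=\inf_{3S}(g_j-g_{t_0})-\|\varphi\|,\qquad H^+=\sup_{3S}(g_j-g_{t_0})+\|\varphi\|.$$
This pair is independent of $\rho$, and its law does not depend on $S$. Put
$$W=e^{\alpha H^--\alpha^2j/2+\gamma(H^+-H^-)},\qquad A'=A-Qj+H^-.$$
By (4.1), $\bar M_j(S)\le CW\sum_{i\ge0}\hat w_i(A')\,\nu_{j+i}(S\cap K)$. Jensen's inequality, (3.2) and (5.2) now give
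$$\sum_{S\in\mathcal S_j}\mathbb E\bar M_j(S)^p\le C\sum_{i\ge0}\mathbb E[W^p\hat w_i(A')]\sum_{S\in\mathcal S_j}\mathbb E\nu_{j+i}(S\cap K)^p\le C\,\mathbb E[W^p]\,e^{-\theta(p-1)j}.$$
By (2.2) and Hölder's inequality, $\mathbb EW^p\le Ce^{p(p-1)\alpha^2j/2+o(j)}$. Since $p\alpha^2/2<\theta$, the sum is at most $Ce^{-cj}$, uniformly in $\delta$.

Combining the two bounds gives $\|\Sigma_j\|_{L^p}\le C\delta^ca_j^{1/p}+Ce^{-cj}$. Sum over $j\ge\ell$. ∎

By Lemma 4.2, (2.8), (M) and (4.2), we have $\bar M_\ell\to\mathfrak c\,\nu(f_\ell)$ in $L^1$ as $\delta\to0$. Here (M) is applied conditionally on $H_\ell$, with the same domination as in Lemma 4.2. So Lemma 5.1 and (2.8) give
$$\limsup_{\delta\to0}\mathbb E\big|M_\delta(f)-\mathfrak c\,\nu(f_\ell)\big|\le Ce^{-c\ell}.\tag{5.4}$$

It remains to identify the limit of $\nu(f_\ell)$. By (M) and a diagonal argument, some sequence of averages of the $\nu_t$ converges vaguely to $\nu$ almost surely. These averages satisfy (5.1), by Jensen's inequality. Fatou's lemma then gives
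$$\mathbb E\,(\nu\otimes\nu)\{(z,w)\in(\operatorname{int}K)^2:|z-w|<e^{-j}\}\le Ce^{-\theta j}.$$
So on $\operatorname{int}K$, the measure $\nu$ almost surely has finite energy of every order below $\theta$.

For such a reference measure and $\alpha^2<2\theta$, [Ber, Theorem 1.1] states that the circle-average approximations of the chaos converge in probability and in $L^1$. We apply this conditionally on $\rho$. It shows that $\nu^\alpha$ exists and that
$$\mathbb E[\nu^\alpha(f)\mid\mathcal F_\ell]=\lim_{\varepsilon\to0}\int f\ \mathbb E\big[\varepsilon^{\alpha^2/2}e^{\alpha h_\varepsilon}\mid\mathcal F_\ell\big]\,d\nu=\nu(f_\ell).$$
In particular $\nu^\alpha(f)$ is integrable, and $\nu(f_\ell)\to\nu^\alpha(f)$ in $L^1$ by martingale convergence. Let $\ell\to\infty$ in (5.4). ∎

## 6. Proof of Theorem 3

Take $K=X$ and write $\Lambda=\Lambda_X$. Fix $d_0<Q^2/2$ such that, for all $t\ge0$, the set $X$ can be covered by $Ce^{d_0t}$ discs of radius $e^{-t}$. For $\gamma<2$ take $d_0=2$. A square *of level* $t\in(\log2)\mathbb N$ is a dyadic square of side $e^{-t}$. We write $z_S$ for the centre of $S$.

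### 6.1 The variational problem

Each $F_\sigma$ is nonnegative and nondecreasing, and
$$F_\sigma(u+v)\le F_\sigma(u)+2v+C,\qquad F_\sigma(u)\le d_0u+C.\tag{6.1}$$
Call $(\sigma,t,\psi)$ *admissible* if $I_\psi\le F_\sigma$ on $[0,t]$. Its *value* is $F_\sigma(t)-I_\psi(t)$ and its *depth* is $Qt-\psi(t)$.

By Cauchy–Schwarz, an admissible triple has $|\psi(t)|\le\sqrt{2t(d_0t+C)}$. So depth at most $A$ forces $t\le C(1+A)$, and a large depth $A$ forces $t\ge cA$. Extending $\psi$ by a constant preserves admissibility, increases the depth, and does not decrease the value.

We claim that
$$\Lambda(A)\le\Lambda(A+v)\le\Lambda(A)+\gamma v+C\qquad(A,v\ge0).\tag{6.2}$$
Given an admissible triple of depth in $(A,A+v]$, stop it at a time $t'$ at which its depth is $A$. Since $\psi'^2/2\ge\gamma\psi'-\gamma^2/2$,
$$I_\psi(t)-I_\psi(t')\ge\gamma\big(Q(t-t')-v\big)-\tfrac{\gamma^2}2(t-t')=2(t-t')-\gamma v.$$
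Now (6.2) follows from (6.1).

### 6.2 Conventions and metric estimates

The quantities $\delta N_1$, $N_2$ and $N_3$ are monotone in $A$. By (6.2) it is enough to work along sequences of values of $A$ with bounded gaps.

Fix a small $\varepsilon>0$. *With high probability* (w.h.p.) means that the failure probabilities are summable over $A\in\mathbb N$. Constants $C$ in exponents do not depend on $\varepsilon$, and $A$ is large in terms of $\varepsilon$. By Borel–Cantelli, it suffices to prove both bounds w.h.p. with error $C\sqrt\varepsilon A$.

For any fixed $C_1$, (2.2) and a union bound show that w.h.p.
$$\|\varphi-g_{t_0}\|\le A^{2/3}\quad\text{and}\quad\operatorname{osc}_{17S}\,g_t\le A^{2/3}\tag{6.3}$$
for all squares $S$ that meet $X$ and have level $t\le C_1A$.

The following facts are needed only for $N_3$. Put $\xi=\gamma/d_\gamma$. The metric $D_h$ is a continuous length metric, locally determined by the field [GM]. Adding a continuous function $\chi$ to the field multiplies length elements by $e^{\xi\chi}$. Also $D_h(rz,rw)=r^{\xi Q}D_{h(r\cdot)}(z,w)$.

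Let $S$ be a unit square. For the normalised whole-plane GFF, [DFGPS, Propositions 3.9 and 3.1] give two estimates:

* The diameter of $S$ in the internal metric of the interior of $17S$ has finite moments of all orders below $4d_\gamma/\gamma^2$.
* The distance from $S$ to $\partial(5S)$ has all negative moments.

By Hölder's inequality the same holds for $g$. Indeed, Section 3 shows that $g$ differs from $h^\circ$ by a continuous Gaussian field.

### 6.3 Upper bound

**Step 1: reduction to heavy squares.** For a square $S$ of level $t\ge t_0$ that meets $X$, put
$$\operatorname{size}(S)=\mu(17S)+(\operatorname{diam}_{D_h}S)^{d_\gamma},$$
omitting the second term if $\gamma=2$. Call $S$ *heavy* if $\operatorname{size}(S)\ge\delta$. We claim that almost surely, for small $\delta$, each $N_i$ is at most $C$ times the number of heavy squares.

For $N_2$, the parent of each box that meets $X$ is heavy. For $N_3$, subdivide the squares meeting $X$ until their diameters are below $\delta^{1/d_\gamma}$. The parents of the resulting squares are heavy.

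For $N_1$, let $z\in X^\delta$ and $R=R_\delta(z)$. Since $\mu$ has full support, these radii tend to $0$ uniformly as $\delta\to0$. Let $S_z\ni z$ be a dyadic square with side in $(R/4,R/2]$. Then $\mu(S_z)\le\delta$. The disc $B(z,R)$ has mass at least $\delta$ and contains a point of $X$. A dyadic square $S$ of the same level as $S_z$ containing that point satisfies $B(z,R)\subset17S$, so it is heavy. Each heavy square arises from boundedly many squares $S_z$. This proves the claim.

By (2.3), (2.4) and Section 6.2,
$$\operatorname{size}(S)\le\exp\big(\gamma\sup\nolimits_{17S}H_t-\gamma Qt\big)\,\Xi_S.\tag{6.4}$$
Here $\Xi_S$ is independent of $\mathcal F_t$. Its law is fixed and has finite moments of all positive orders below $4/\gamma^2$.

Choose $\beta\in(0,4/\gamma)$ with $\beta Q-\beta^2/2>d_0$. One can take $\beta=Q$ if $\gamma<2$, and $\beta$ close to $2$ if $\gamma=2$. Apply Markov's inequality with exponent $\beta/\gamma$, and use (2.2). The expected number of heavy squares of level $t$ is then at most $Ce^{\beta A-ct}$. So, for a suitable $C_1$, w.h.p. all heavy squares have level at most $C_1A$.

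**Step 2: counting squares with a high field.** Let $\mathcal N(t,a)$ be the number of level-$t$ squares $S$ that meet $X$ and satisfy $g_t(z_S)\ge Qt-a$. We claim that w.h.p.
$$\log\mathcal N(t,a)\le\Lambda(a)+C\sqrt\varepsilon A\qquad\text{for all levels }t\in[t_0,C_1A]\text{ and all }a\ge0.\tag{6.5}$$

Fix $t$. Choose levels $0=u_0<\dots<u_n=t$ with gaps at most $\varepsilon A$ and $n\le C/\varepsilon$. We partition the level-$t$ squares meeting $X$ into $A^{O(n)}$ deterministic classes with two properties:

* Each class lies in one square of level $0$.
* For each class there are integers $k_1,\dots,k_n$ such that every level-$u_{i-1}$ ancestor of the class contains between $2^{k_i}$ and $2^{k_i+1}$ of its level-$u_i$ ancestors.

To build the partition, first split the family according to the dyadic order of magnitude of the number of members in each level-$u_{n-1}$ square. Within each part, repeat with the number of level-$u_{n-1}$ ancestors in each level-$u_{n-2}$ square, and continue upwards. Finally split by the level-$0$ ancestor. Later splittings preserve the counts already fixed.

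Fix a class, and let $n_i$ be the number of its level-$u_i$ ancestors. Distribute unit mass down its tree, splitting equally at each step. Put the mass of each level-$t$ square at a point of $X$ in that square. Each level-$u_i$ ancestor receives mass at most $2^{-k_1-\dots-k_i}\le2^n/n_i$. So the resulting measure $\sigma$ satisfies
$$\log n_i\le F_\sigma(u_i)+Cn.$$

Consider a level-$u_i$ ancestor $S_i$, with ancestors $S_1\supset\dots\supset S_i$ at levels $u_1,\dots,u_i$. Put
$$y_j=(g_{u_j}-g_{u_{j-1}})(z_{S_j}),\qquad\mathcal E(S_i)=\sum_{j\le i}\frac{y_j^2}{2(u_j-u_{j-1})}.$$
Then $2\mathcal E(S_i)$ is chi-squared with $i$ degrees of freedom, so $\mathbb Ee^{(1-\varepsilon)\mathcal E(S_i)}\le\varepsilon^{-n/2}$. By Markov's inequality, w.h.p.
$$\sum_{S_i}e^{(1-\varepsilon)\mathcal E(S_i)}\le n_ie^{\varepsilon A}$$
for all $t$, all classes and all $i$. This forces $\mathcal E(S_i)\le CA$, and therefore
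$$\sum_{S_i}e^{\mathcal E(S_i)}\le e^{F_\sigma(u_i)+C\varepsilon A}.\tag{6.6}$$

Among the squares of the class that are counted by $\mathcal N(t,a)$, let $S$ minimise $\mathcal E$. By (6.6), there are at most $e^{F_\sigma(t)-\mathcal E(S)+C\varepsilon A}$ such squares. Let $\psi$ be the piecewise linear path whose increments are the $y_j$ along the ancestors of $S$. Then $I_\psi(u_i)=\mathcal E(S_i)$. By (6.6), (6.1) and (6.3),
$$I_\psi\le F_\sigma+C_2\varepsilon A\ \text{ on }[0,t],\qquad|\psi(t)-g_t(z_S)|\le2nA^{2/3}.$$

Set $\psi'$ equal to zero until $I_\psi$ reaches $C_2\varepsilon A$, or on all of $[0,t]$ if it never does. The new path $\tilde\psi$ has $I_{\tilde\psi}=(I_\psi-C_2\varepsilon A)_+\le F_\sigma$. By Cauchy–Schwarz, $|\tilde\psi(t)-\psi(t)|\le C\sqrt\varepsilon A$.

So $(\sigma,t,\tilde\psi)$ is admissible. Its depth is at most $a+C\sqrt\varepsilon A$, and its value is at least $F_\sigma(t)-\mathcal E(S)$. Apply (6.2) and sum over the classes to get (6.5).

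**Step 3: conclusion.** For a given $t$, the bounds (6.3) and (6.5) at level $t$ define an event in $\mathcal F_t$. On this event, apply Markov's inequality with exponent $1-\varepsilon$ in (6.4). The conditional expected number of heavy squares of level $t$ is at most
$$e^{CA^{2/3}}\sum_{v=0}^\infty e^{-(1-\varepsilon)\gamma v}\,\mathcal N(t,A+v).$$
Since $\mathcal N\le Ce^{2C_1A}$, the terms with $v>C_3A$ sum to at most $1$, for a suitable $C_3$. By (6.5) and (6.2), each other term is at most $e^{\Lambda(A)+C\sqrt\varepsilon A}$. Markov's inequality and a union bound over $t$ show that w.h.p. there are at most $e^{\Lambda(A)+C\sqrt\varepsilon A}$ heavy squares.

### 6.4 Lower bound

Choose an admissible triple $(\sigma,t,\psi)$ with depth at most $A$ and value at least $\Lambda(A)-1$. Extend $\psi$ by a constant so that $t\in(\log2)\mathbb N$ and the depth lies in $[A,A+Q]$. Then $t\asymp A$. For each half-open level-$t$ square $S$ with $\sigma(S)>0$, choose $x_S\in S\cap X$.

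**Step 1: a second moment bound.** Put $n=\lceil1/\varepsilon\rceil$ and $u_i=it/n$. Let $E_S$ be the event that
$$\big|(g_{u_i}-g_{u_{i-1}})(x_S)-(\psi(u_i)-\psi(u_{i-1}))\big|\le1\qquad(1\le i\le n).$$
These $n$ conditions are independent. Their probabilities $p_i$ do not depend on $S$, and
$$p_i\ge cA^{-1/2}e^{-(I_\psi(u_i)-I_\psi(u_{i-1}))}.$$
Put $Z=\sum_S\sigma(S)\mathbf 1_{E_S}/(p_1\cdots p_n)$, so that $\mathbb EZ=1$.

For a pair $S,S'$, let $i\ge1$ be the least index with $|x_S-x_{S'}|>Le^{-u_i}$. Put $i=n$ if there is none. The increments after time $u_i$ at the two points are independent, so
$$\mathbb P(E_S\cap E_{S'})\le\frac{(p_1\cdots p_n)^2}{p_1\cdots p_i}.$$
The pairs with index $i$ have $\sigma\otimes\sigma$-mass at most $Ce^{-F_\sigma(u_{i-1})}$. By admissibility and (6.1),
$$\mathbb EZ^2\le(CA)^{n/2}\sum_{i=1}^ne^{I_\psi(u_i)-F_\sigma(u_{i-1})}\le e^{C\varepsilon A}.$$

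The Paley–Zygmund inequality gives $\mathbb P(Z\ge1/2)\ge e^{-C\varepsilon A}$. Since $\sigma(S)\le e^{-F_\sigma(t)}$, on this event at least $n_*=\lceil e^{\Lambda(A)-\varepsilon A}\rceil$ of the events $E_S$ occur.

**Step 2: concentration.** Let $\Theta$ be the $n_*$-th smallest of the numbers $|g_t(x_S)-\psi(t)|$. By Step 1, $\mathbb P(\Theta\le n)\ge e^{-C\varepsilon A}$.

The variable $\Theta$ is a $1$-Lipschitz function, for the supremum norm, of a Gaussian vector whose coordinates have variance $t$. Gaussian concentration gives $\mathbb P(|\Theta-\mathbb E\Theta|\ge r)\le2e^{-r^2/(2t)}$. It follows that $\mathbb E\Theta\le C\sqrt\varepsilon A$, and then that w.h.p. $\Theta\le C\sqrt\varepsilon A$.

Combining this with (6.3), w.h.p. there is an $\mathcal F_t$-measurable family of $n_*$ squares $S$ meeting $X$ such that
$$|H_t-Qt+A|\le C\sqrt\varepsilon A\quad\text{on }5S.$$

**Step 3: the fine field.** Call a square of this family *good* if $\tilde\mu(e^tS)\ge e^{-\varepsilon A}$ and $\tilde\mu(e^t(5S))\le e^{\varepsilon A}$. Here multiplication by $e^t$ is the dilation about the origin, as in (2.4). If $\gamma<2$, we also require that $D_{g-g_t}(S,\partial(5S))\ge e^{-\xi Qt-\varepsilon A}$.

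Given $\mathcal F_t$, each square fails to be good with probability at most $Ce^{-\varepsilon A/2}$. By Markov's inequality, w.h.p. at least $n_*/2$ squares are good.

Put $\delta_\pm=e^{-\gamma(1\pm C_4\sqrt\varepsilon)A}$ with $C_4$ large. Every good square satisfies
$$\mu(S)\ge\delta_+,\qquad\mu(5S)<\delta_-,\qquad D_h(S,\partial(5S))>2\delta_+^{1/d_\gamma},$$
the last when $\gamma<2$. We draw three conclusions.

* For $z\in S$ we have $B(z,\rho(z))\subset5S$, so $S\subset X^{\delta_-}$. Hence $\mu(X^{\delta_-})\ge n_*\delta_+/2$.
* The closure of $S$ contains a $(\mu,\delta_+)$ box that meets $X$. Hence $N_2\ge n_*/2$ at $\delta_+$.
* A $D_h$-ball of radius $\delta_+^{1/d_\gamma}$ that contains $x_S$ lies in $5S$. Hence $N_3\ge cn_*$ at $\delta_+$.

By monotonicity and (6.2), almost surely $\log N_i\ge\Lambda(A)-C\sqrt\varepsilon A$ for all large $A$. Letting $\varepsilon\to0$ completes the proof of Theorem 3. ∎

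## 7. Proof of Corollary 4

By Theorem 3, almost surely $\mu(X^\delta)=\delta^\Delta e^{\Lambda(A)-\alpha A+o(A)}$. For an admissible triple of depth $a\le A$, the first identity in (1.2) gives
$$\alpha A-\big(F_\sigma(t)-I_\psi(t)\big)=\big(d\,t-F_\sigma(t)\big)+\frac12\int_0^t(\psi'-\alpha)^2+\alpha(A-a).\tag{7.1}$$
Since $X$ has box dimension $d$ and $t\le CA$, the first term on the right is at least $-o(A)$, uniformly. The other two terms are nonnegative. Hence $\Lambda(A)\le\alpha A+o(A)$.

Suppose that $\Lambda(A)=\alpha A+o(A)$ along some sequence. For nearly optimal triples, all three terms in (7.1) are then $o(A)$. By Cauchy–Schwarz,
$$\psi(t)=\alpha t+o(A),\qquad I_\psi(u)=\alpha^2u/2+o(A)\ \text{ uniformly on }[0,t].$$
It follows that $t=A/b+o(A)$. Admissibility and (6.1) now give
$$F_\sigma(A/b)\ge dA/b-o(A),\qquad F_\sigma(u)\ge\alpha^2u/2-o(A)\quad(0\le u\le A/b).$$
So for each $\eta>0$, condition $(*)$ holds at $r=e^{-A/b}$ for all large $A$ in the sequence. This proves that the condition is necessary. It also proves the last assertion of the corollary.

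Conversely, let $\sigma$ satisfy $(*)$ at $r=e^{-t}$, where $t=A/b$ and $\eta$ is small. Take $\psi'(u)=\alpha\mathbf 1\{u>2\eta t/\alpha^2\}$. Then
$$I_\psi(u)=(\alpha^2u/2-\eta t)_+\le F_\sigma(u).$$
The depth of this triple is $A+O(\eta A)$. Its value is at least $(d-\alpha^2/2-\eta)t=\alpha A-\eta t$. By (6.2), $\Lambda(A)\ge\alpha A-O(\eta A)-C$. Let $\eta\to0$. ∎

## 8. Proof of Proposition 5

**Construction.** Choose $\theta'\in(\theta,\alpha^2/2)$, so that $\theta'<d$. Let $\mathcal C\subset[0,1]^2$ be the four-corner Cantor set with ratio $\lambda=4^{-1/\theta'}<1/2$. Let $\sigma_{\mathcal C}$ be its natural probability measure.

Let $P$ be a closed square of small side $p$ at the centre of $[0,1]^2$, disjoint from the four corner squares. It has $4^j$ copies of side $p\lambda^j$ in generation $j$. Put $\beta=(2-\theta')/s>1$. Cut each generation-$j$ copy into $\lceil\lambda^{-(\beta-1)j}\rceil^2$ equal squares and mark their centres. The spacing of these points is $\ell_j\sim p\lambda^{\beta j}$, and generation $j$ has $\asymp\ell_j^{-d}$ of them.

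Let $X$ be the union of $\mathcal C$ and all marked points. It is compact. We place it in $D$ by a similarity, which affects none of the properties below. Write $r=e^{-t}$.

**Condition (M).** The set $\mathcal C$ and the generations with $\lambda^j\le Cr$ contribute area $O(r^{2-\theta'})=o(r^s)$ to $X_r$. In the other generations, each copy of $P$ is at distance more than $2r$ from the rest of $X$.

The $r$-neighbourhood of the marked points leaves these copies only if $\ell_j<2r$. The area outside the copies is then $O(4^j\lambda^jr)$ for generation $j$. Summing over such $j$ gives
$$O\big((r^{s+1-1/\beta}+r^{2-\theta'})\log(1/r)\big)=o(r^s).$$

Inside a copy, $X_r$ occupies the fraction $\mathsf a(r/\ell_j)$ of the area. Here $\mathsf a(u)\le\min(1,\pi u^2)$ is the area of the intersection of a unit square with the concentric disc of radius $u$. We have $4^j\lambda^{2j}=\lambda^{\beta sj}$ and $0<s<2$. So dominated convergence gives, for continuous $f$,
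$$\nu_t(f)=\Pi(t)\,\sigma_{\mathcal C}(f)+o(1),\qquad\Pi(t)=p^2\sum_{j\in\mathbb Z}(e^t\lambda^{\beta j})^s\,\mathsf a\big(e^{-t}\lambda^{-\beta j}/p\big).$$
The function $\Pi$ is positive, continuous and periodic. So (M) holds with $\nu\ne0$. By Theorem 1, $\mathbb EM_\delta(1)$ has a positive limit.

**The energy bound.** It suffices to show that $\nu_t(B(z,\varepsilon))\le C\varepsilon^{\theta'}$. For $\varepsilon<r$ this follows from $\nu_t(B(z,\varepsilon))\le\pi\varepsilon^2r^{-s}\le\pi\varepsilon^d$. So let $\varepsilon\ge r$.

The contribution of $\mathcal C$ and of the generations with $\ell_j\le r$ lies in the $O(r^{1/\beta})$-neighbourhood of $\mathcal C$. On that neighbourhood, the measure $r^{-s}dz$ satisfies the bound, because $\mathcal C$ is $\theta'$-regular and $s=(2-\theta')/\beta$.

A generation with $\ell_j>r$ has at most $C(1+\varepsilon^{\theta'}\ell_j^{-d})$ points in $B(z,2\varepsilon)$. Each contributes at most $\pi r^d$. The sum over these generations is $O(r^d\log(1/r)+\varepsilon^{\theta'})=O(\varepsilon^{\theta'})$.

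**Failure of $(*)$.** Suppose that $\sigma(B(z,r))\le r^{d-\eta}$ for all $z$. Let $j$ be maximal such that the generations before $j$ contain at most $r^{-(d-\eta)}/2$ points. Then
$$\varepsilon:=\lambda^j\asymp r^{(d-\eta)/(\beta d)},$$
so $\varepsilon\ge r$ for small $r$. At least half of the mass of $\sigma$ lies in the $4^j$ construction squares of side $\varepsilon$. Hence some disc of radius $\varepsilon$ has mass at least $\varepsilon^{\theta'}/2$.

Since $\theta'<\alpha^2/2$, this exceeds $r^{-\eta}\varepsilon^{\alpha^2/2}$ for a small fixed $\eta$ and all small $r$. By Corollary 4, $M_\delta(1)\to0$ almost surely. ∎

## References

* [Aru] J. Aru, *KPZ relation does not hold for the level lines and SLE$_\kappa$ flow lines of the Gaussian free field*, arXiv:1312.1324.
* [Ben] S. Benoist, *Natural parametrization of SLE: the Gaussian free field point of view*, arXiv:1708.03801.
* [Ber] N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).
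* [BP] N. Berestycki, E. Powell, *Gaussian free field and Liouville quantum gravity*, arXiv:2404.16642.
* [BS] I. Benjamini, O. Schramm, *KPZ in one dimensional random geometry of multiplicative cascades*, arXiv:0806.1347.
* [DFGPS] J. Dubédat, H. Falconet, E. Gwynne, J. Pfeffer, X. Sun, *Weak LQG metrics and Liouville first passage percolation*, arXiv:1905.00380.
* [DRSV1] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, *Critical Gaussian multiplicative chaos: convergence of the derivative martingale*, Ann. Probab. 42 (2014).
* [DRSV2] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, *Renormalization of critical Gaussian multiplicative chaos and KPZ relation*, arXiv:1212.0529.
* [DS] B. Duplantier, S. Sheffield, *Liouville quantum gravity and KPZ*, Invent. Math. 185 (2011).
* [DS2] B. Duplantier, S. Sheffield, *Schramm–Loewner evolution and Liouville quantum gravity*, Phys. Rev. Lett. 107 (2011).
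* [FT] K. Falconer, S. Troscheit, *Box-counting dimension in one-dimensional random geometry of multiplicative cascades*, arXiv:2203.15315.
* [Ga] D. Gatzouras, *Lacunarity of self-similar and stochastically self-similar sets*, Trans. Amer. Math. Soc. 352 (2000).
* [GHPR] E. Gwynne, N. Holden, J. Pfeffer, G. Remy, *Liouville quantum gravity with matter central charge in (1,25): a probabilistic approach*, arXiv:1903.09111.
* [GM] E. Gwynne, J. Miller, *Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$*, Invent. Math. 223 (2021).
* [GP] E. Gwynne, J. Pfeffer, *KPZ formulas for the Liouville quantum gravity metric*, arXiv:1905.11790.
* [GS] E. Gwynne, J. Sung, *The Minkowski content measure for the Liouville quantum gravity metric*, arXiv:2211.04701.
* [JS] J. Junnila, E. Saksman, *Uniqueness of critical Gaussian chaos*, Electron. J. Probab. 22 (2017).
* [JSW] J. Junnila, E. Saksman, C. Webb, *Decompositions of log-correlated fields with applications*, Ann. Appl. Probab. 29 (2019).
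* [KS] T. Keleti, P. Shmerkin, *New bounds on the dimensions of planar distance sets*, Geom. Funct. Anal. 29 (2019).
* [LR] G. Lawler, M. Rezaei, *Minkowski content and natural parameterization for the Schramm–Loewner evolution*, Ann. Probab. 43 (2015).
* [LW] G. Lawler, B. Werness, *Multi-point Green's functions for SLE and an estimate of Beffara*, Ann. Probab. 41 (2013).
* [Po] E. Powell, *Critical Gaussian multiplicative chaos: a review*, arXiv:2006.13767.
* [PS] E. Powell, A. Sepúlveda, *An elementary approach to quantum length of SLE*, arXiv:2403.03902.
* [RV] R. Rhodes, V. Vargas, *KPZ formula for log-infinitely divisible multifractal random measures*, ESAIM Probab. Stat. 15 (2011).
* [vBE] B. von Bahr, C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965).
* [Wi] S. Winter, *Curvature measures and fractals*, Dissertationes Math. 453 (2008).
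* [Zh] D. Zhan, *SLE loop measures*, arXiv:1702.08026.
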